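\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Etingof--Rains flatness theorem]{An elementary proof of the
Etingof--Rains flatness theorem for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the algebras introduced by Etingof and Rains in
\cite{ER1} and studied further in \cite{ER2}. Let $W$ be a Coxeter group
with generators $s_i$, $i\in I$, and let $W_+$ be its even subgroup.
Replacing each relation $(s_is_j)^{m_{ij}}=1$ of $W_+$ by
$\prod_k(s_is_j-t_{ijk})=0$, one obtains an algebra $A_+$ over the
coordinate ring $R=\mathbb Z[t_{ijk}^{\pm1}]$ of a torus $\mathbb T$. A
choice of reduced words $w(x)$ gives a spanning set $T_{w(x)}$, $x\in W_+$,
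of $A_+$. The {\bf flatness locus} $\mathbb T_f$ is the largest closed
subscheme of $\mathbb T$ over which this set is a basis. For a
three-element subset $\Delta\subset I$, the same construction applied to
the parabolic subgroup $W_\Delta$ gives a closed subscheme
$\mathbb T_f^\Delta\subset\mathbb T$.

Our goal is to give a short proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{ER2}}]\label{main}
The closed subschemes $\mathbb T_f$ and
$\bigcap_{\Delta}\mathbb T_f^\Delta$ of the $\mathbb Z$-scheme $\mathbb T$
coincide.
\end{theorem}

The proof in \cite{ER2}, which is the only one we know of, has two parts.
First, the loci $\mathbb T_f^\Delta$ are computed case by case, using the
rigid Deligne--Simpson problem and Gr\"obner bases, partly by computer.
Together with Burichenko's theorem on extensions of Coxeter groups, this
shows that each component of the intersection passes through a twisted
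group algebra. Second, flatness near such a point is proved by deforming
equivariant sheaves on the Davis complex.

The proof below needs neither part. It is an induction on length, which
works over any commutative ring and uses only the textbook facts on Coxeter
groups listed in Subsection \ref{cox}. The idea is to regard the ideal of
relations as a \emph{right} ideal. As such, it has one generator for each
$x\in W$ and each pair $\{i,j\}$ of right descents of $x$. Mark one descent
$d(x)$ of each $x\ne1$, and keep only the pairs containing $d(x)$. The
quotient by these generators has a basis indexed by $W$ for \emph{all}
values of the parameters. An omitted pair $\{i,j\}$ forms, with $d(x)$, a
triple $\Delta$ for which $W_\Delta$ is finite. Over $\mathbb T_f^\Delta$, a
comparison of ranks shows that the omitted generator is redundant. The
explicit equations of $\mathbb T_f^\Delta$, which form a separate theorem
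of \cite{ER2}, are neither used nor rederived.

Several of the ideas have earlier sources. Lemma \ref{span} is the spanning
argument of \cite{ER1}, with the lengths of the relations recorded.
Proposition \ref{split} adapts the Schreier technique for one-sided ideals
\cite{Le}, and its proof uses the familiar device of letting the generators
act on the span of the normal forms (cf. \cite[7.1--7.3]{Hu}). The principle
that relations among braid relations come from finite parabolic subgroups
of rank 3 is due to Tits \cite{Ti}. It underlies the realizability criterion
for blueprints of buildings \cite{RT}, the coherent presentations of Artin
monoids \cite{GGM}, and, in type $A$, the diamond lemma of Elias \cite{El}.
Marking one right divisor of each element in order to discard cells is a
device found in \cite{DL}. We do not use the theorems of these works.

\section{Preliminaries}

\subsection{Coxeter groups}\label{cox}
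Let $I$ be a finite nonempty set, and let $W$ be the Coxeter group with
generators $s_i$, $i\in I$, and Coxeter matrix $(m_{ij})$. For a word $u$
in the letters $s_i$, let $|u|$ be its number of letters and $\bar u$ its
value in $W$. Let $l$ be the length function of $W$, so that $u$ is reduced
when $|u|=l(\bar u)$. The set of right descents of $x\in W$ is
$$
D(x)=\{i\in I:\ l(xs_i)<l(x)\}.
$$
A braid move replaces a subword $s_is_js_i\cdots$ with $m_{ij}$ letters by
$s_js_is_j\cdots$. We use the following standard facts (see
\cite[Theorem 3.3.1 and Sections 2.3, 2.4]{BB}).

\begin{itemize}
\item[(C1)] Two reduced words for the same element are connected by braid
moves. A nonreduced word is connected by braid moves to a word with two
equal adjacent letters.

\item[(C2)] For $Q\subset I$, the subgroup $W_Q$ generated by $s_i$,
$i\in Q$, is the Coxeter group of the corresponding submatrix, and its
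elements have the same reduced words in $W_Q$ as in $W$. Every $x\in W$ is
uniquely a product $yz$ with $D(y)\cap Q=\emptyset$ and $z\in W_Q$, and then
$l(x)=l(y)+l(z)$.

\item[(C3)] In this factorization, $Q\subset D(x)$ if and only if $W_Q$ is
finite and $z$ is its longest element $\omega_Q$. This element is an
involution.
\end{itemize}

We write $\omega_{ij}$ for $\omega_{\{i,j\}}$. Its reduced words are the two
alternating words in $s_i,s_j$ with $m_{ij}$ letters. A three-element subset
$\Delta\subset I$ is called a triangle, and a finite triangle if $W_\Delta$
is finite.

\subsection{The algebras $A_+$ and $A_{K+}$}
The ring $R$ is generated over $\mathbb Z$ by commuting variables $t_{ijk}$,
where $i\ne j$, $m_{ij}<\infty$ and $k\in\mathbb Z/m_{ij}\mathbb Z$, subject
to $t_{ijk}t_{ji,-k}=1$. Put $P_{ij}(X)=\prod_k(X-t_{ijk})$. This polynomial
is monic of degree $m_{ij}$, its constant term is invertible, and
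\begin{equation}\label{recip}
X^{m_{ij}}P_{ij}(X^{-1})=P_{ij}(0)P_{ji}(X).
\end{equation}
The $R$-algebra $A_+$ has generators $a_{ij}$, $i\ne j$, and relations
$$
a_{ij}a_{ji}=1,\qquad a_{ij}a_{jk}a_{ki}=1,\qquad
P_{ij}(a_{ij})=0\quad(m_{ij}<\infty).
$$
The $R$-algebra $A_+^\Delta$ is defined by the same presentation, with
indices in $\Delta$. For a commutative $R$-algebra $K$, put
$A_{K+}=K\otimes_RA_+$ and $A_{K+}^\Delta=K\otimes_RA_+^\Delta$.

Choose a reduced word $w(x)$ for each $x\in W$. If
$w(x)=s_{i_1}\cdots s_{i_{2n}}$, put
$T_{w(x)}=a_{i_1i_2}\cdots a_{i_{2n-1}i_{2n}}$. As in \cite{ER2},
$\mathbb T_f=\operatorname{Spec}R/J$, where $J$ is the intersection of the
ideals $\mathfrak a\subset R$ for which $T_{w(x)}$, $x\in W_+$, is a basis
of $A_+/\mathfrak aA_+$ over $R/\mathfrak a$. The scheme
$\mathbb T_f^\Delta=\operatorname{Spec}R/J_\Delta$ is defined in the same way
from $A_+^\Delta$.

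We will deduce Theorem \ref{main} from the following PBW theorem.

\begin{theorem}\label{pbw}
For any commutative $R$-algebra $K$, the following conditions are
equivalent.

(i) The elements $T_{w(x)}$, $x\in W_+$, form a $K$-basis of $A_{K+}$.

(ii) For every triangle $\Delta$, the elements $T_{w(x)}$,
$x\in W_{\Delta+}$, form a $K$-basis of $A_{K+}^\Delta$.

(iii) For every finite triangle $\Delta$, the $K$-module $A_{K+}^\Delta$ is
free of rank $|W_{\Delta+}|$.
\end{theorem}

\section{The right ideal of relations}

\subsection{The ideals $N_n$}
Fix $K$. Let $F$ be the group generated by $s_i$, $i\in I$, with the
relations $s_i^2=1$ only, and let $E=K[F]$. We regard words as elements of
$E$; the term ``reduced'' still refers to $W$. Let $E_n$ be the span of the
words with exactly $n$ letters (zero for $n<0$). Since $s_i^2=1$, we have
$E_{n-2}\subset E_n$.

For a word $u$ and indices $i\ne j$ with $m_{ij}<\infty$, define the right
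ideal
$$
L_{ij}(u)=
\begin{cases}
uP_{ij}(s_is_j)E,& |u|\text{ even},\\
uP_{ij}(s_js_i)E,& |u|\text{ odd}.
\end{cases}
$$
By \eqref{recip}, $L_{ij}(u)=L_{ji}(u)$. Conjugation by $s_i$ or $s_j$
interchanges $s_is_j$ and $s_js_i$, so
\begin{equation}\label{slide}
L_{ij}(us_i)=L_{ij}(us_j)=L_{ij}(u).
\end{equation}
Put
$$
N_n=\sum_{|u|+m_{ij}\le n}L_{ij}(u),\qquad N=\bigcup_nN_n.
$$
The $N_n$ form an increasing chain of right ideals, with $N_n=0$ for
$n\le1$.

Fix an index $0\in I$. The even subgroup $F_+$ is free on the elements
$s_0s_i$, $i\ne0$. Equivalently, it is presented by the generators
$a_{ij}=s_is_j$ and the first two families of relations of $A_+$. Hence
$A_{K+}=K[F_+]/N_+$, where $N_+$ is the two-sided ideal generated by the
elements $P_{ij}(s_is_j)$. By \eqref{slide}, $N$ is the sum of the
$L_{ij}(u)$ with $|u|$ even, so $N=N_+\oplus N_+s_0$. Thus, as $K$-modules,
\begin{equation}\label{double}
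E/N=A_{K+}\oplus A_{K+}s_0,
\end{equation}
and for $x\in W_+$ the class of $w(x)$ is $T_{w(x)}$.

\subsection{Deformed braid relations}
Let $m=m_{ij}<\infty$. Right multiplication by the word $s_js_is_j\cdots$
with $m$ letters turns $(s_is_j)^k$ into an alternating word with $|m-2k|$
letters. For $k=0$ and $k=m$ we get the two reduced words for $\omega_{ij}$,
and for $0<k<m$ we get elements of $E_{m-2}$. The same holds with $i$ and
$j$ interchanged. Since the extreme coefficients of $P_{ij}$ are invertible,
it follows that
\begin{equation}\label{braid}
L_{ij}(u)=u\big(\underbrace{\cdots s_js_i}_{m}
-c\,\underbrace{\cdots s_is_j}_{m}+e\big)E
\quad\text{for some }c\in K^\times,\ e\in E_{m-2}.
\end{equation}

Let $V\subset E$ be the span of the words $w(x)$, $x\in W$. They are
distinct elements of $F$, so they form a basis of $V$. Let $V_n\subset E_n$
be the span of the $w(x)$ with $l(x)\in\{n,n-2,n-4,\dots\}$.

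\begin{lemma}\label{span}
Let $u$ be a word with $n$ letters. If $u$ is reduced, then
$u\in K^\times w(\bar u)+V_{n-2}+N_n$. Otherwise $u\in V_{n-2}+N_n$. In
particular, $E_n\subset V_n+N_n$.
\end{lemma}

\begin{proof}
By \eqref{braid}, two words with $n$ letters which differ by a braid move
are unit multiples of each other modulo $E_{n-2}+N_n$. If such a word has
two equal adjacent letters, it lies in $E_{n-2}$. By induction,
$E_{n-2}\subset V_{n-2}+N_n$. The lemma now follows from (C1).
\end{proof}

Thus the elements $T_{w(x)}$, $x\in W_+$, span $A_{K+}$. Moreover, the
spanning sets given by two choices of $w$ are related by a matrix which is
triangular with respect to length and has units on the diagonal. So
condition (i) of Theorem \ref{pbw} does not depend on $w$.

\subsection{Generators of $N_n$}
Let $l(x)=n$, and let $i,j\in D(x)$ be distinct. By (C2) and (C3),
$m_{ij}<\infty$ and $l(x\omega_{ij})=n-m_{ij}$. Choose a reduced word $u$
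for $x\omega_{ij}$, and put
$$
N_{ij}(x)=N_{ji}(x)=L_{ij}(u)+N_{n-1}\subset N_n.
$$

\begin{lemma}\label{gen}
(i) The right ideal $N_{ij}(x)$ does not depend on the choice of $u$.

(ii) The right ideal $N_n$ is the sum of $N_{n-1}$ and all the $N_{ij}(x)$
with $l(x)=n$.
\end{lemma}

\begin{proof}
Fix $i\ne j$ with $m=m_{ij}\le n$. Let $P$ be $P_{ij}(s_is_j)$ if $n-m$ is
even, and $P_{ij}(s_js_i)$ otherwise. Then $L_{ij}(u)=uPE$ whenever
$|u|\equiv n-m$ modulo 2. Since $N_{n-m}$ is a right ideal, we get
$$
(V_{n-m-2}+N_{n-m})PE\subset N_{n-1}.
$$
Now let $|u|=n-m$, and apply Lemma \ref{span} to $u$. If $u$ is not reduced,
we find that $L_{ij}(u)\subset N_{n-1}$. If $u$ is reduced, we find that
$L_{ij}(u)+N_{n-1}$ depends only on $\bar u$. This proves (i).

Suppose that $u$ is reduced and $D(\bar u)$ contains $i$ or $j$. Without
changing $L_{ij}(u)+N_{n-1}$, we may assume that $u$ ends in $s_i$ or $s_j$.
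By \eqref{slide} this letter can be deleted, so again
$L_{ij}(u)\subset N_{n-1}$. In the remaining case, (C2) and (C3) show that
$x=\bar u\omega_{ij}$ has length $n$ and descents $i,j$. Then
$L_{ij}(u)\subset N_{ij}(x)$, which proves (ii).
\end{proof}

\section{A module of the expected size}

For each $x\ne1$, choose any descent $d(x)\in D(x)$. In this section we take
$w(1)$ to be the empty word, and set
$$
w(x)=w(xs_{d(x)})s_{d(x)}.
$$
The next proposition requires no assumption on the parameters.

\begin{proposition}\label{split}
There exist elements $r_{x,i}\in E$, for $x\ne1$ and
$i\in D(x)\setminus\{d(x)\}$, such that

(i) $N_{i,d(x)}(x)=r_{x,i}E+N_{l(x)-1}$;

(ii) $E=V\oplus N'$, where $N'=\sum r_{x,i}E\subset N$.
\end{proposition}

\begin{proof}
Let $n=l(x)$ and $d=d(x)$, and let $u$ be a reduced word for $x\omega_{id}$.
By \eqref{braid}, $L_{id}(u)$ has a generator $u_1s_i-cu_2s_d+e$, where
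$u_1,u_2$ are reduced words for $xs_i,xs_d$, and $c\in K^\times$,
$e\in E_{n-2}$. Apply Lemma \ref{span} to $u_1$ and $u_2$, and then to the
remaining terms, which lie in $E_{n-2}$. Since $w(xs_d)s_d=w(x)$, this
generator is congruent modulo $N_{n-1}$ to a unit multiple of an element
$$
r_{x,i}=w(xs_i)s_i-f_{x,i},\qquad f_{x,i}\in K^\times w(x)+V_{n-2}.
$$
This gives (i). The displayed formula also holds for $i=d$ if we put
$f_{x,d}=w(x)$ and $r_{x,d}=0$.

Now fix $i\in I$. The pairs $\{xs_i,x\}$ with $i\in D(x)$ partition $W$.
Therefore the elements
$$
w(xs_i),\quad f_{x,i}\qquad(x\in W,\ i\in D(x))
$$
form a basis of $V$: they are obtained from the basis $w(y)$, $y\in W$, by a
triangular change with units on the diagonal. In $E$ we have
$$
w(xs_i)s_i=f_{x,i}+r_{x,i},\qquad f_{x,i}s_i=w(xs_i)-r_{x,i}s_i.
$$
So $Vs_i\subset V+N'$ for every $i$. Thus $V+N'$ is a right ideal containing
$1$, that is, $V+N'=E$.

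Let $s_i$ act on $V$ by the $K$-linear involution which interchanges
$w(xs_i)$ and $f_{x,i}$ for all $x$ with $i\in D(x)$. The only defining
relations of $F$ are $s_i^2=1$, so this makes $V$ a right $E$-module. Denote
the action by $*$. For $d=d(x)$ we have $w(xs_d)*s_d=w(x)$, so $1*w(x)=w(x)$
by induction on $l(x)$. Hence $1*v=v$ for all $v\in V$. It follows that
$$
1*r_{x,i}=w(xs_i)*s_i-f_{x,i}=0.
$$
The map $a\mapsto1*a$ is therefore the identity on $V$ and zero on $N'$. So
$V\cap N'=0$.
\end{proof}

\section{The PBW theorem}

\subsection{Finite triangles}
The following proposition is the only place where flatness in rank 3 is
used.

\begin{proposition}\label{tri}
Let $\Delta=\{i,j,k\}$ be a finite triangle such that $A_{K+}^\Delta$ is
free of rank $|W_{\Delta+}|$. Then for every $x\in W$ with
$\Delta\subset D(x)$,
$$
N_{ij}(x)\subset N_{ik}(x)+N_{jk}(x).
$$
\end{proposition}

\begin{proof}
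Put $h=l(\omega_\Delta)$, and let $v$ be a reduced word for
$x\omega_\Delta$. By (C2) and (C3), $|v|=l(x)-h$.

Carry out the constructions of Sections 3 and 4 for the group $W_\Delta$,
and mark the resulting objects with the superscript $\Delta$. If $|v|$ is
even, use the given parameters. If $|v|$ is odd, twist them by the
automorphism of $R$ which interchanges the first two indices of the
variables $t$, so that each $P_{pq}$ is replaced by $P_{qp}$. In both cases
the definition of $L_{pq}=L_{qp}$ gives
\begin{equation}\label{shift}
vL_{pq}^\Delta(u)E=L_{pq}(vu)
\end{equation}
for distinct $p,q\in\Delta$ and all words $u$ in $s_i,s_j,s_k$.

The module $E^\Delta/N^\Delta$ is free of rank $|W_\Delta|$. For the given
parameters this follows from the hypothesis and \eqref{double}. For the
twisted ones it follows because, as in \eqref{shift}, left multiplication by
$s_i$ maps the twisted ideal $N^\Delta$ onto the untwisted one.

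Apply Proposition \ref{split} to $W_\Delta$, choosing $d(\omega_\Delta)=k$.
Then
$$
E^\Delta/(N')^\Delta\longrightarrow E^\Delta/N^\Delta
$$
is a surjection of free $K$-modules of the same finite rank. Such a map has
a right inverse, so its determinant is a unit and it is an isomorphism. Thus
$N^\Delta=(N')^\Delta$.

The generators $r_{z,p}$ of $(N')^\Delta$ with $z\ne\omega_\Delta$ lie in
$N^\Delta_{h-1}$, and the other two lie in $N_{ik}^\Delta(\omega_\Delta)$
and $N_{jk}^\Delta(\omega_\Delta)$. So, if $u_{pq}$ denotes a reduced word
for $\omega_\Delta\omega_{pq}$, then
$$
L_{ij}^\Delta(u_{ij})\subset(N')^\Delta\subset
L_{ik}^\Delta(u_{ik})+L_{jk}^\Delta(u_{jk})+N_{h-1}^\Delta.
$$
Multiply by $v$ on the left and by $E$ on the right. By \eqref{shift}, we
get
$$
L_{ij}(vu_{ij})\subset L_{ik}(vu_{ik})+L_{jk}(vu_{jk})+N_{l(x)-1}.
$$
The word $vu_{pq}$ represents $x\omega_{pq}$ and has $l(x)-m_{pq}$ letters,
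so it is reduced. The proposition now follows from Lemma \ref{gen}(i).
\end{proof}

\subsection{Proof of Theorem \ref{pbw}}
Assume (i). The elements $T_{w(x)}$, $x\in W_{\Delta+}$, span
$A_{K+}^\Delta$ by Lemma \ref{span}. They are linearly independent, because
their images under the natural map $A_{K+}^\Delta\to A_{K+}$ are. This gives
(ii), which clearly implies (iii).

Assume (iii), and take $d$, $w$ and $N'$ as in Section 4. We show by
induction that $N_n\subset N'$, starting from $N_1=0$. Suppose that
$N_{n-1}\subset N'$. Let $l(x)=n$ and $k=d(x)$. By Proposition
\ref{split}(i), $N_{ik}(x)\subset N'$ for all $i\in D(x)\setminus\{k\}$. If
$i,j\in D(x)\setminus\{k\}$ are distinct, then $\{i,j,k\}$ is a finite
triangle by (C3), and Proposition \ref{tri} gives
$$
N_{ij}(x)\subset N_{ik}(x)+N_{jk}(x)\subset N'.
$$
Hence $N_n\subset N'$ by Lemma \ref{gen}(ii).

Thus $N=N'$, and $E=V\oplus N$ by Proposition \ref{split}(ii). By
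\eqref{double}, condition (i) holds for this choice of $w$, and hence for
every choice. Theorem \ref{pbw} is proved.

\subsection{End of proof of Theorem \ref{main}}
The elements $T_{w(x)}$ span $A_+$. So they form a basis modulo an ideal
$\mathfrak a\subset R$ if and only if $\mathfrak a$ contains the coefficients
of all $R$-linear relations among them. Therefore $J$ is the ideal generated
by these coefficients, and condition (i) of Theorem \ref{pbw} holds for
$K=R/\mathfrak a$ if and only if $\mathfrak a\supset J$. In the same way,
condition (ii) holds if and only if $\mathfrak a\supset\sum_\Delta J_\Delta$.
The two conditions are equivalent for every $\mathfrak a$, so
$J=\sum_\Delta J_\Delta$. Theorem \ref{main} is proved.

\begin{remark}
If there are no finite triangles, condition (iii) is empty, and we may take
$K=R$. This recovers the flatness of $A_+$ proved in that case in
\cite{ER1}. In particular, $\mathbb T_f^\Delta=\mathbb T$ whenever
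$W_\Delta$ is infinite.
\end{remark}

\end{document}
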